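\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[The M\"obius function and analytic skew products]
{The M\"obius function and analytic skew products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Sarnak on the
disjointness of the M\"obius function from analytic skew products
of the $2$-torus. It turns on whether the formal solution of the
cohomological equation has bounded Fourier coefficients. The only
estimate for the M\"obius function that is quoted is Davenport's,
from 1937.
\end{abstract}

\maketitle

\section{Introduction}

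A continuous map $T$ of a compact space $X$ into itself defines a
flow $\mathscr X=(T,X)$, whose observables are the sequences
$\xi(n)=f(T^nx)$ with $f\in C(X)$ and $x\in X$. The M\"obius
function $\mu$ is called linearly disjoint from $\mathscr X$ when
each observable satisfies
\begin{equation}\label{S}
S(N):=\sum_{n\leq N}\mu(n)\xi(n)=o(N)\qquad (N\to\infty).
\end{equation}
Sarnak \cite{Sar} conjectured that zero entropy is enough for this.
The first examples in which Birkhoff averages may diverge were
settled by Liu and Sarnak \cite{LS}. They are the skew products of
$\T^2=\R^2/\Z^2$ studied by Furstenberg \cite{Fur},
\begin{equation}\label{T}
T(x,y)=(ax+\alpha,\ cx+dy+h(x)).
\end{equation}
Here $a,d\in\{1,-1\}$, $c\in\Z$, $\alpha$ is any real number, and
$h(x)=\sum_{m\in\Z}\hat h(m)e(mx)$ is real-valued, with
$e(x)=e^{2\pi ix}$. The hypotheses on $h$ are that, for some
$\tau,\tau_2>0$ and all $m\neq0$,
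\begin{align}
|\hat h(m)|&\ll e^{-\tau|m|},\label{UPP}\\
|\hat h(m)|&\gg e^{-\tau_2|m|}.\label{LOW}
\end{align}
Our purpose is to give a simple proof of their main result,
\cite[Theorem~1.2]{LS}.

\begin{theorem}[Liu--Sarnak]\label{thm}
Under \eqref{UPP} and \eqref{LOW}, the M\"obius function is
linearly disjoint from the flow on $\T^2$ defined by \eqref{T}.
\end{theorem}

The original proof compares $N$ with the continued fraction
denominators of $\alpha$. It treats the resulting ranges by the
Davenport--Hua estimate for polynomial phases, the
Bourgain--Sarnak--Ziegler criterion and derivative tests of high
order. Stronger theorems are now known. Wang \cite{Wang} removed
\eqref{LOW}, Huang, Wang and Ye \cite{HWY} reached $h\in C^\infty$,
Kanigowski, Lema\'nczyk and Radziwi\l\l\ \cite{KLR} reached
$h\in C^{2+\varepsilon}$ of mean zero, and de Faveri \cite{dF}
reached $h\in C^{1+\varepsilon}$. The dynamical part of the last
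two proofs is brief, but all four depend on the deep theory of
multiplicative functions in short intervals \cite{MR}, \cite{MRT}.
We do not recover these extensions. In return, the proof below
needs no short intervals, continued fractions, derivative tests or
polynomial phases.

The idea is to separate cases once and for all, without reference
to $N$. Suppose that $a=d=1$, $c=0$ and $\alpha$ is irrational, and
solve $G(x+\alpha)-G(x)=h(x)-\hat h(0)$ by a formal Fourier series.
If its coefficients are bounded, then up to time $N$ only
$O(\log N)$ of them matter, and Davenport's estimate applies at the
cost of a factor $(\log N)^{3/2}$. If they are unbounded, then
suitably rescaled Birkhoff sums of $h$ converge to a nonconstant
trigonometric polynomial. The correlations in the criterion of
K\'atai \cite{Kat} and Bourgain, Sarnak and Ziegler \cite{BSZ} are
then bounded by a geometric series.

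The ingredients have a history. Expanding the exponential of a
truncated series before using Davenport's estimate is a device of
\cite[\S4]{LS}, and \cite[\S3]{LS2} applies it to Furstenberg's
lacunary examples with bounded coefficients. The use of \eqref{LOW}
to reach a trigonometric polynomial of fixed degree comes from
\cite[\S6]{LS}. The unbounded case is a variant of Katok's criterion
for a cocycle not to be a coboundary \cite{Katok}, which
Ku\l aga-Przymus and Lema\'nczyk \cite{KL} adapted to prove
disjointness for generic $\alpha$. Fayad and Windsor \cite{FW} have
a related dichotomy, valid for all irrational $\alpha$, for the
spectrum of special flows. What we add is the observation that the
two methods together cover every $\alpha$, and a direct proof of
each half.

The paper is arranged as follows. In \S2 we reduce to characters
and dispose of rational $\alpha$ and of $a=-1$. The remaining flows
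fall into three cases (A), (B) and (C), which are unrelated to the
ranges so named in \cite{LS} and are treated in \S\S3, 4 and 5.
Both signs of $d$ are carried throughout, and \eqref{LOW} enters
only in Lemma~\ref{lem:R}. The appendix contains the standard short
proof of the K\'atai--Bourgain--Sarnak--Ziegler criterion.

We write $\|x\|$ for the distance from $x$ to $\Z$ and $[x]$ for the
integral part of $x$. A sum over $j<r$ starts at $j=0$. Implied
constants may depend on the flow and on the observable.

\section{Theorem~\ref{thm} with $\alpha$ rational or $a=-1$}

\subsection{Reduction}
Regard \eqref{T} as a map of $\R^2$, and let $(x_n,y_n)_{n\geq0}$
be one of its orbits. Every $f\in C(\T^2)$ is a uniform limit of
trigonometric polynomials, so we need only prove \eqref{S} for
\[
\xi(n)=e(b_1x_n+b_2y_n),\qquad b_1,b_2\in\Z.
\]
Iterating $y_{n+1}=dy_n+cx_n+h(x_n)$ gives, for even $r\geq0$,
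\begin{equation}\label{incr}
y_{n+r}-y_n=\sum_{j<r}d^{\,j+1}\big(cx_{n+j}+h(x_{n+j})\big).
\end{equation}

We shall use Davenport's theorem \cite{Dav}: for every $A>0$,
\begin{equation}\label{Dav}
\sup_{\theta\in\R}\bigg|\sum_{n\leq N}\mu(n)e(\theta n)\bigg|
\ll_A N\log^{-A}N.
\end{equation}
The bound persists when $n$ is confined to a class $l$ modulo $r$,
because the indicator of that class is
$r^{-1}\sum_{j<r}e(j(n-l)/r)$.

\subsection{Linear phases on residue classes}

\begin{proposition}\label{prop:rat}
If $\alpha$ is rational, or $a=-1$, or $b_2=0$, then
$S(N)\ll_A N\log^{-A}N$ for every $A>0$.
\end{proposition}

\begin{proof}
There is an even $r>0$ for which $\xi(n+r)/\xi(n)$ depends only on
$n$ modulo $r$. In the first two cases this follows from
\eqref{incr}, with $r$ an even period of $x_n$ modulo $1$. In the
third we take $r=2$, since $x_{n+2}-x_n$ is constant. Thus $\xi(n)$
has the form $e(\theta n+\gamma)$ on each class modulo $r$, and
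\eqref{Dav} applies.
\end{proof}

\section{Theorem~\ref{thm} with $\alpha$ irrational: case (A)}

\subsection{The three cases}
In the rest of the proof $\alpha$ is irrational, $a=1$ and
$b_2\neq0$. Replace $y_n$, $c$ and $h(x)$ by $b_2y_n$, $b_2c$ and
$b_2(cx_0+h(x+x_0))$, and drop the constant factor $e(b_1x_0)$ from
$\xi$. This preserves \eqref{UPP} and \eqref{LOW}. Now
$\xi(n)=e(b_1n\alpha+y_n)$, and \eqref{incr} holds with
$x_n=n\alpha$. Put
\[
c_0=\frac{(1+d)c}{2},\qquad
g(m)=\frac{\hat h(m)}{e(m\alpha)-d}\quad(m\neq0),
\]
and note that $g(-m)=\overline{g(m)}$. For even $r\geq0$,
formula \eqref{incr} says that
\begin{equation}\label{F}
\xi(n+r)=\xi(n)F_r(n\alpha),\qquad
F_r(x)=e\big(\kappa_r+c_0rx+H_r(x)\big),
\end{equation}
where $\kappa_r=b_1r\alpha+\sum_{j<r}d^{\,j+1}(cj\alpha+\hat h(0))$
and
\begin{equation}\label{H}
H_r(x)=\sum_{j<r}d^{\,j+1}\big(h(x+j\alpha)-\hat h(0)\big).
\end{equation}
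The function $H_r$ has mean zero. For $m\neq0$ its Fourier
coefficient is a geometric sum, which we can either evaluate or
bound trivially:
\begin{equation}\label{Hhat}
\hat H_r(m)=g(m)\big(e(mr\alpha)-1\big),\qquad
|\hat H_r(m)|\leq r|\hat h(m)|.
\end{equation}
The $F_r$ are continuous and $1$-periodic, and for even $r,s\geq 0$
\begin{equation}\label{coc}
F_{r+s}(x)=F_r(x)F_s(x+r\alpha),
\end{equation}
since \eqref{F} gives this at the points $x=n\alpha$, which are
dense modulo $1$.

Exactly one of the following holds:
\begin{itemize}
\item[(A)] $c_0=0$ and $g$ is bounded;
\item[(B)] $c_0\neq0$;
\item[(C)] $c_0=0$ and $g$ is unbounded.
\end{itemize}

\subsection{Bounded coefficients}

\begin{proposition}\label{prop:A}
Let $h$ satisfy \eqref{UPP}. In case {\rm(A)} we have
$S(N)\ll_A N\log^{-A}N$ for every $A>0$.
\end{proposition}

\begin{proof}
As $c_0=0$, we have $\kappa_r=\beta r$ for even $r$, with
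$\beta=b_1\alpha+\hat h(0)$ if $d=1$ and
$\beta=b_1\alpha+c\alpha/2$ if $d=-1$. Let $Y=(2/\tau)\log N$, and
consider the real trigonometric polynomial
\[
G(x)=\sum_{0<|m|\leq Y}g(m)e(mx).
\]
For even $r\leq N$, the frequencies $|m|>Y$ contribute
$O(Ne^{-\tau Y})$ to $H_r$, by \eqref{Hhat} and \eqref{UPP}. Hence
\[
H_r(x)=G(x+r\alpha)-G(x)+O(1/N).
\]
If $n\leq N$ has the parity of $l\in\{0,1\}$, it follows that
\begin{equation}\label{approx}
\xi(n)=\xi(l)F_{n-l}(l\alpha)
=z_l\,e\big(\beta n+G(n\alpha)\big)+O(1/N),
\end{equation}
where $z_l=\xi(l)e(-\beta l-G(l\alpha))$ has modulus $1$.

Expand $e(G(x))=\sum_k w(k)e(kx)$. Since $g$ is bounded, Parseval's
identity gives
\[
\sum_k k^2|w(k)|^2=\int_0^1|G'(x)|^2\,dx
=4\pi^2\sum_{0<|m|\leq Y}m^2|g(m)|^2\ll Y^3.
\]
So $\sum_k|w(k)|\ll1+Y^{3/2}$ by Cauchy's inequality. Inserting the
expansion in \eqref{approx} and applying \eqref{Dav} to each $k$ and
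each parity, we obtain
\[
S(N)\ll_A 1+(1+Y^{3/2})N\log^{-A}N.
\]
This suffices, $A$ being arbitrary.
\end{proof}

Furstenberg's analytic irregular examples belong to this case,
since for them $g$ is square summable.

\section{Theorem~\ref{thm} with $\alpha$ irrational: case (B)}

\subsection{Correlations}
Cases (B) and (C) rest on the criterion of \cite{Kat} and
\cite{BSZ}, of which we need only the qualitative form. It is
proved in \S6.

\begin{lemma}\label{lem:K}
Let $|\xi(n)|\leq1$ for all $n$. If
$\sum_{n\leq N}\xi(p_1n)\overline{\xi(p_2n)}=o(N)$ for each pair of
primes $p_1>p_2$, then $S(N)=o(N)$.
\end{lemma}

Accordingly we fix primes $p_1>p_2$ and set
\[
u(n)=\xi(p_1n)\overline{\xi(p_2n)},\qquad
\Delta=\limsup_{N\to\infty}\frac1N\bigg|\sum_{n\leq N}u(n)\bigg|.
\]
We must show that $\Delta=0$. By \eqref{F}, for even $r\geq0$,
\[
u(n+r)=u(n)U_r(n\alpha),\qquad
U_r(x)=F_{p_1r}(p_1x)\overline{F_{p_2r}(p_2x)},
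\]
and the $U_r$ inherit the identity \eqref{coc}. Averaging over $L$
shifts, in the manner of van der Corput, we get
\[
\sum_{n\leq N}u(n)
=\sum_{n\leq N}u(n)\,\frac1L\sum_{j<L}U_{jr}(n\alpha)+O(Lr).
\]
Now $|u(n)|=1$, and $n\alpha$ is equidistributed modulo $1$.
Therefore
\begin{equation}\label{vdC}
\Delta\leq\int_0^1\bigg|\frac1L\sum_{j<L}U_{jr}(x)\bigg|\,dx
\end{equation}
for every $L\geq1$ and every even $r>0$.

\subsection{Nonzero degree}
The next result is known for all Lipschitz $h$; see \cite{KL} and
\cite[Corollary~2.6]{Wang}. We prove it by an integration by parts
familiar from the spectral theory of skew products \cite{GLL},
\cite{ILR}.

\begin{proposition}\label{prop:B}
Let $h$ satisfy \eqref{UPP}. In case {\rm(B)} we have $S(N)=o(N)$.
\end{proposition}

\begin{proof}
Let $r\to\infty$ through even values. By \eqref{Hhat} and dominated
convergence,
\[
\frac1r\sup_x|H_r'(x)|
\leq2\pi\sum_{m\neq0}|m|\min\bigg(|\hat h(m)|,\frac{2|g(m)|}{r}\bigg)
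\to0.
\]
Hence $U_r'(x)=2\pi ir(K+o(1))U_r(x)$ uniformly in $x$, where
$K=c_0(p_1^2-p_2^2)\neq0$. But $\int_0^1U_r'=0$ by periodicity, and
so $\int_0^1U_r\to0$.

For $k\geq j$ the identity \eqref{coc} gives
$\int_0^1U_{2k}\overline{U_{2j}}=\int_0^1U_{2(k-j)}$. Taking $r=2$
in \eqref{vdC} and using Cauchy's inequality, we find that
\[
\Delta^2\leq\frac2L\sum_{j<L}\bigg|\int_0^1U_{2j}(x)\,dx\bigg|.
\]
The right side tends to $0$ as $L\to\infty$. Thus $\Delta=0$, and
Lemma~\ref{lem:K} applies.
\end{proof}

\section{Theorem~\ref{thm} with $\alpha$ irrational: case (C)}

\subsection{The statement}

\begin{proposition}\label{prop:C}
Let $h$ satisfy \eqref{UPP} and \eqref{LOW}. In case {\rm(C)} we
have $S(N)=o(N)$.
\end{proposition}

A large value of $g$ forces $\alpha$ to be very near a rational
number, at which the sum \eqref{H} can be computed exactly. This
will supply shifts $r$ for which the sum in \eqref{vdC} is almost a
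geometric series.

\subsection{A limiting trigonometric polynomial}

\begin{lemma}\label{lem:R}
Under the hypotheses of Proposition~\ref{prop:C} there are a
nonconstant real trigonometric polynomial $R$ and a sequence of
pairs $(q,r)$ of positive integers, with $r$ even, along which
\begin{equation}\label{limit}
\|qr\alpha\|\to0,\qquad \sup_x\big|F_r(x)-e(R(qx))\big|\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $m\to\infty$ through a sequence of positive integers with
$|g(m)|\to\infty$. The objects $\rho,\delta,q,V,\Lambda,s,r$ below
depend on $m$. All limits are taken along this sequence or a
subsequence, and are uniform in $x$.

\smallskip
\emph{A rational approximation.}
Let $\rho$ be the solution of $e(m\rho)=d$ nearest to $\alpha$, and
put $\delta=|\alpha-\rho|$. Then $m\delta\leq1/2$, so that
\begin{equation}\label{delta}
4m\delta\leq 2\sin(\pi m\delta)=|e(m\alpha)-d|
=\frac{|\hat h(m)|}{|g(m)|}.
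\end{equation}
Let $q$ be the least positive integer with $e(q\rho)=d$. The root of
unity $e(\rho)$ has order $q$ if $d=1$, and order $2q$ if $d=-1$. In
either case $2q\rho\in\Z$, and every integer $k$ with $e(k\rho)=d$
is a multiple of $q$. In particular $q$ divides $m$. Also
$q\to\infty$, because $\rho$ tends to the irrational number
$\alpha$.

The sum $\sum_{j<2q}d^{\,j}e(jk\rho)$ equals $2q$ if $e(k\rho)=d$,
and vanishes otherwise. Since $h$ is Lipschitz, replacing $\alpha$
by $\rho$ in \eqref{H} therefore gives
\begin{equation}\label{H2q}
H_{2q}(x)=2qV(qx)+O(q^2\delta),\qquad
V(x)=d\sum_{\substack{l\neq0\\ e(lq\rho)=d}}\hat h(lq)e(lx).
\end{equation}

\smallskip
\emph{Compactness.}
Let $\Lambda$ be the largest modulus of a Fourier coefficient of the
real function $V$. Both $d\hat h(m)$ and $d\hat h(q)$ are among
these coefficients. So \eqref{delta}, \eqref{LOW} and \eqref{UPP}
give
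\begin{equation}\label{Lam}
q\delta=o(\Lambda),\qquad e^{-\tau_2q}\ll\Lambda\ll e^{-\tau q}.
\end{equation}
Fix an integer $D>\tau_2/\tau$. The terms of $V$ with $|l|>D$
contribute $O(e^{-\tau Dq})=o(\Lambda)$. There remain at most $2D$
coefficients of $V/\Lambda$, and for large $m$ the largest of them
has modulus $1$. After passing to a subsequence, $V/\Lambda$ thus
converges uniformly to a real trigonometric polynomial $R_0\neq0$ of
mean zero. By \eqref{H2q} and \eqref{Lam},
\begin{equation}\label{block}
H_{2q}(x)=2q\Lambda\big(R_0(qx)+o(1)\big).
\end{equation}

\smallskip
\emph{The choice of $r$.}
Put $s=[1/(2q\Lambda)]$ and $r=2qs$. Since $q\Lambda\to0$ by
\eqref{Lam}, we have $r\Lambda\to1$. For integers $0\leq j\leq s$,
the relation $2q\rho\in\Z$ yields
\[
\|2jq^2\alpha\|\leq qr\delta\leq q\delta/\Lambda\to0.
\]
The case $j=s$ is the first assertion of \eqref{limit}. By the same
bound, \eqref{block} and the uniform continuity of $R_0$,
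\[
H_r(x)=\sum_{j<s}H_{2q}(x+2jq\alpha)
=r\Lambda\big(R_0(qx)+o(1)\big)=R_0(qx)+o(1).
\]
Along a further subsequence $e(\kappa_r)\to e(\kappa)$ for some real
$\kappa$. As $c_0=0$ in \eqref{F}, the second assertion of
\eqref{limit} holds with $R=R_0+\kappa$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Take $R$ and the pairs $(q,r)$ from Lemma~\ref{lem:R}. For each
fixed $j\geq0$, \eqref{coc} and \eqref{limit} give
\[
F_{jr}(x)=\prod_{0\leq k<j}F_r(x+kr\alpha)=e(jR(qx))+o(1)
\]
uniformly in $x$. Applying this with $jp_1$ and $jp_2$ in place of
$j$, we get
\[
U_{jr}(x)=e(jW(qx))+o(1),\qquad W(x)=p_1R(p_1x)-p_2R(p_2x).
\]
Insert this in \eqref{vdC} with $L$ fixed. The integral of a
$1$-periodic function over $[0,1]$ is unchanged when $x$ is replaced
by $qx$, so in the limit
\begin{equation}\label{last}
\Delta\leq\int_0^1\bigg|\frac1L\sum_{j<L}e(jW(x))\bigg|\,dx.
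\end{equation}
Since $p_1>p_2$, the trigonometric polynomial $W$ has degree
$p_1\deg R>0$. It therefore takes integer values at only finitely
many points of $[0,1]$. At every other point the integrand in
\eqref{last} tends to $0$ as $L\to\infty$. Dominated convergence
gives $\Delta=0$, and Lemma~\ref{lem:K} gives $S(N)=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Each sequence $\xi$ of \S2.1 is covered by one of
Propositions~\ref{prop:rat}, \ref{prop:A}, \ref{prop:B} and
\ref{prop:C}, and so satisfies \eqref{S}.
\end{proof}

\section{Appendix: proof of Lemma~\ref{lem:K}}

The argument is K\'atai's \cite{Kat}. Fix a nonempty finite set
$\mathcal P$ of primes. Put $\ell=\sum_{p\in\mathcal P}1/p$, and let
$\omega(n)$ count the primes of $\mathcal P$ that divide $n$.
Expanding the square shows that
$\sum_{n\leq N}(\omega(n)-\ell)^2\leq\ell N+O_{\mathcal P}(1)$.
By Cauchy's inequality, then,
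\[
\ell\,|S(N)|\leq
\bigg|\sum_{p\in\mathcal P}\sum_{m\leq N/p}\mu(pm)\xi(pm)\bigg|
+(\sqrt\ell+o(1))N.
\]
We have $\mu(pm)=-\mu(m)$ unless $p$ divides $m$, so replacing
$\mu(pm)$ by $-\mu(m)$ changes the double sum by at most
$\sum_pN/p^2\leq N$. By Cauchy's inequality in $m$, the squared
modulus of the new double sum is at most
\[
N\sum_{p_1,p_2\in\mathcal P}\ \sum_{m\leq N/\max(p_1,p_2)}
\xi(p_1m)\overline{\xi(p_2m)}\leq(\ell+o(1))N^2.
\]
Here the terms with $p_1=p_2$ were bounded trivially, and the others
by the hypothesis. Altogether
\[
\limsup_{N\to\infty}\frac{|S(N)|}{N}\leq\frac{2\sqrt\ell+1}{\ell}.
\]
Since $\sum_p1/p$ diverges, $\ell$ may be taken as large as we
please. \qed

\end{document}
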